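# Level crossing of supernova neutrinos with arbitrary FCNC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study three-flavor level crossing in a supernova envelope for non-standard neutral currents of any size and phase, without assuming a mass hierarchy or separating the two resonances. For a power-law density we prove an upper bound on the crossing probability which holds at every energy and has an explicit exponent and unit prefactor. In particular, the familiar Landau formula is an upper bound. For an exponential density we give the exact probabilities and bound them from both sides by elementary functions. With the measured mixing and an $x^{-3}$ envelope, flavor changing couplings $|\epsilon|\le0.03$ of the electron neutrino shift its survival probability by at most $|\epsilon|^2+e^{-40}$ below 100 MeV.

## I. INTRODUCTION

The flavor content of a supernova neutrino burst depends on how the neutrinos pass through the two MSW resonances in the stellar envelope [1,2]. The quantities needed are the probabilities of crossing from one level to another. For standard model (SM) interactions they are known exactly in an exponential density, both for two flavors [3] and for three [4]. For the power-law density of a supernova one relies on Landau's semiclassical formula [5]. The rigorous results behind such formulas concern the adiabatic limit [6].

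Flavor changing and flavor diagonal neutral currents (FCNC and FDNC) beyond the SM modify these probabilities. Mansour and Kuo [7] included two real FCNC couplings and wrote the survival probability as a product of two-flavor Landau–Zener expressions. They found large effects at small mixing angles. The most complete analytic treatment we know is that of Fogli, Lisi, Mirizzi and Montanino [8], in which the new interactions shift two mixing angles. It assumes real couplings, first order in these couplings, hierarchical masses, and an approximate prescription for the profile. Later studies treated large couplings and the resonances they induce near the core [9,10]. In Ref. [10] the envelope is assumed to be perfectly adiabatic.

Here we treat the envelope without these approximations. In section 2 we set up the problem for a general interaction matrix and solve it for an exponential density. The solution, Eqs. (2.8) and (2.11), adapts known methods for linear differential systems, which we credit where they are used. The two-sided estimates (2.15) and (2.17) are, to our knowledge, new. In section 3 we turn to the power-law profile, for which no exact solution is known, and prove our main result, Eqs. (3.5) and (3.6). We then apply the results with the measured oscillation parameters.

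## II. NEUTRINO PROPAGATION WITH GENERAL FCNC

The flavor amplitudes obey

$$
i\frac{d\psi}{dx}=[H+V(x)W]\psi,\qquad H=\frac{M^2}{2E},\qquad W={\rm diag}(1,0,0)+\epsilon ,\tag{2.1}
$$

where $M^2$ is the vacuum mass-squared matrix, $V=\sqrt2G_FN_e$, and $\epsilon$ is any Hermitian matrix of FCNC and FDNC couplings. As in Refs. [7,8], we take the composition of the envelope, and hence $\epsilon$, to be constant, and we omit neutrino–neutrino refraction.

Let $H$ have eigenvalues $k_1<k_2<k_3$ and eigenvectors $\nu_j$. Our labels follow the eigenvalues in either mass ordering. Let $W$ have eigenvalues $w_1>w_2\ge w_3$ and eigenvectors $e_a$. Dropping a multiple of the unit matrix and absorbing $w_1-w_3$ into $V$, we have in the basis $e_a$

$$
W={\rm diag}(1,t,0),\qquad t=\frac{w_2-w_3}{w_1-w_3},\qquad 0\le t<1 .\tag{2.2}
$$

All matrix elements below refer to this basis. The new interactions thus rotate the mixing matrix into $\tilde U_{aj}=e_a^\dagger\nu_j$, and they introduce a splitting $t$ which no rotation removes. We write

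$$
\Delta=k_3-k_2,\qquad \delta=k_2-k_1,\qquad s=|\tilde U_{13}|,\qquad \Pi_a=e_ae_a^\dagger,\qquad Q=1-\Pi_1 .
$$

The eigenvalues of the lower $2\times2$ block of $H$ are denoted by $\kappa_+\ge\kappa_-$.

We take the production density to be infinite. Let $P_{ja}$ be the probability that the state $e_a$ leaves the star as $\nu_j$. After the usual average over phases,

$$
P(\nu_e\to\nu_e)=\sum_{j,a}|\nu_e^\dagger\nu_j|^2\,P_{ja}\,|e_a^\dagger\nu_e|^2 .\tag{2.3}
$$

It is enough to study $P_{j1}$. Complex conjugation of Eq. (2.1) replaces $(H,W)$ by $(-H^*,-W^*)$. For $t>0$ this makes $e_3$ the highest state and replaces $t$ by $1-t$, so it gives $P_{j3}$. Then $P_{j2}=1-P_{j1}-P_{j3}$. The same conjugation shows that antineutrinos are described by $H\to-H$.

In terms of the column depth $z=\int_x^\infty V\,dx'$, Eq. (2.1) reads

$$
d\psi=i(W\,dz-H\,dx)\psi .\tag{2.4}
$$

We shall continue its solutions to complex $x$ and use the standard logarithmic norm estimate,

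$$
\frac{d\psi}{d\tau}=G\psi\quad\Longrightarrow\quad \frac{d\ln\|\psi\|}{d\tau}\le\text{largest eigenvalue of }\tfrac12(G+G^\dagger).\tag{2.5}
$$

*Exponential density.* For $V\propto e^{-x/r}$ we have $z=rV$ and

$$
\frac{d\psi}{dz}=i\Big(W+\frac Az\Big)\psi,\qquad A=rH,\qquad\alpha_j=rk_j .\tag{2.6}
$$

By the asymptotic theory of such systems [11], there are solutions

$$
\chi_a=z^{iA_{aa}}e^{iW_{aa}z}\,[e_a+O(1/z)]
$$

as $z\to\infty$ in any closed subsector of $|\arg z|<\pi$. For $t=0$ we choose $e_2,e_3$ to diagonalize the lower block of $A$. The solutions which leave as mass eigenstates are

$$
\psi_j=z^{i\alpha_j}\sum_{m\ge0}b_m\frac{(iz)^m}{m!},\qquad b_0=\nu_j,\qquad b_m=G_mWb_{m-1},\qquad G_m=\Big[1+\frac{i(\alpha_j-A)}m\Big]^{-1}.\tag{2.7}
$$

Both sets are orthonormal for $z>0$, and $P_{ja}=|\chi_a^\dagger\psi_j|^2$.

Since $\|G_m\|\le1$ and $\|W\|=1$, the norms $\|b_m\|$ decrease to a limit. From $G_m=1+O(1/m)$ we get $\|Qb_m\|\le t\|Qb_{m-1}\|+O(1/m)$. Hence $Qb_m=O(1/m)$ and $b_m-b_{m-1}=O(1/m)$.

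Now put $z=-iy$ and let $y\to\infty$. The weights $e^{-y}y^m/m!$ concentrate on $|m-y|<y^{2/3}$, where $b_m$ varies by $O(y^{-1/3})$. Thus $e^{-y}\|\psi_j\|\to e^{\pi\alpha_j/2}\lim\|b_m\|$. On this ray $\chi_1$ dominates, so the same limit equals $e^{\pi A_{11}/2}\sqrt{P_{j1}}$. We obtain

$$
P_{j1}=e^{\pi(\alpha_j-A_{11})}\lim_{m\to\infty}\|G_mW\cdots G_1W\nu_j\|^2 .\tag{2.8}
$$

Every truncation of the product is an upper bound, and $\sum_jP_{j1}=1$ then supplies lower bounds. Infinite products of this kind were given for Stokes matrices by Tang and Xu [12].

To obtain a closed form we use the Laplace transform, as in Ref. [13]. Define

$$
L_\phi\psi(w)=(w-W)\int_0^{\infty e^{i\phi}}e^{-iwz}\psi(z)\,dz .
$$

Integration by parts shows that $f=L_\phi\psi$ satisfies $f'=-iA(w-W)^{-1}f$. The map $L_0$ is one-to-one, so it identifies the two three-dimensional solution spaces. On the circle $w=Re^{i\theta}$, with $t<R<1$, the equation is

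$$
\frac{df}{d\theta}=AK(\theta)f,\qquad K=\frac w{w-W}=Q-\Pi_1\sum_{m\ge1}w^m+\Pi_2\sum_{m\ge1}\Big(\frac tw\Big)^m .\tag{2.9}
$$

Let $T$ be its evolution operator over one turn, starting from $w=-iR$.

Solutions of Eq. (2.6) have constant norm on each half of the real axis. Together with the form of $\chi_a$, this gives the domains of convergence:

- $L_0\psi$ converges for ${\rm Im}\,w<0$, and $L_{\pm\pi}\psi$ for ${\rm Im}\,w>0$.
- $L_{\pi/2}\chi_a$ converges for ${\rm Re}\,w<W_{aa}$, and $L_{-\pi/2}\chi_a$ for ${\rm Re}\,w>W_{aa}$.

By Cauchy's theorem, transforms along adjacent rays agree far out in their common quadrant, so they are analytic continuations of each other.

Continuation through $w=-R$ therefore connects $L_0\psi$ with $L_\pi\psi$ for every $\psi$. For $\chi_1$, continuation through $w=+R$ does the same, so $T\chi_1=\chi_1$. For $\psi$ in the span of $\chi_2$ and $\chi_3$, continuation through $+R$ gives instead $L_{-\pi}\psi=L_\pi Y\psi$, where $(Y\psi)(z)=\psi(ze^{-2\pi i})$. Thus $T\psi=Y\psi$ on that span.

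By Eq. (2.7), $Y$ is Hermitian, with $Y\psi_j=Y_j\psi_j$ and $Y_j=e^{2\pi\alpha_j}$. The eigenvalues of $T$ are consequently $1$ and the two eigenvalues $e^{2\pi\mu_\pm}$ of the block of $Y$ orthogonal to $\chi_1$. They interlace: $\alpha_1\le\mu_-\le\alpha_2\le\mu_+\le\alpha_3$. Since $\det T=\exp\int_0^{2\pi}{\rm tr}(AK)\,d\theta$, we have

$$
\mu_\pm=\tfrac12(A_{22}+A_{33}\pm\sigma),\qquad\sigma\ge0 .\tag{2.10}
$$

Cramer's rule gives

$$
\sum_j\frac{P_{j1}}{y-Y_j}=\chi_1^\dagger(y-Y)^{-1}\chi_1=\frac{(y-e^{2\pi\mu_+})(y-e^{2\pi\mu_-})}{\prod_l(y-Y_l)} ,
$$

and the residues are

$$
P_{j1}=\frac{(Y_j-e^{2\pi\mu_+})(Y_j-e^{2\pi\mu_-})}{\prod_{l\ne j}(Y_j-Y_l)} .\tag{2.11}
$$

Apart from the rotation $\tilde U$, the new interactions enter these probabilities only through the real number $\sigma$, which Eq. (2.8) determines. For $t=0$ we may let $R\to0$ in Eq. (2.9). Then $\sigma=\sigma_0\equiv r(\kappa_+-\kappa_-)$, which is the case solved in Ref. [4].

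Constraints of the type (2.10) appear in Ref. [14]. The number $\sigma$ is, up to a factor $i$, Jimbo's exponent for the sixth Painlevé equation [15]. Xu has expressed the monodromy of Eq. (2.6) through the limiting value of a solution of the associated nonlinear equation [16], and the semiclassical limit is studied in Ref. [17]. For our purpose we need to control $\sigma$ directly in terms of $H$ and $W$, at finite energy.

*Upper bound on $\sigma$.* A shift of $A$ by a constant does not change $\sigma$. We may therefore use $\tilde A=A-\alpha_j=B\eta B^\dagger$, where $B$ is a $3\times2$ matrix and $\eta=1$, ${\rm diag}(1,-1)$, $-1$ for $j=1,2,3$. The component $\nu_j^\dagger f$ is then constant. Setting $f=Bh$ reduces Eq. (2.9) to

$$
\frac{dh}{d\theta}=\eta B^\dagger KB\,h ,\tag{2.12}
$$

whose multipliers over one turn are $e^{2\pi(\mu_\pm-\alpha_j)}$.

Write ${\rm Re}\,K={\rm diag}(d_1,d_2,d_3)$, with $d_3=1$, and $N=B^\dagger({\rm Re}\,K)B$. The eigenvalues of $\eta N$ are $(\tau\pm\sqrt F)/2$, where

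$$
\tau=\sum_ad_a\tilde A_{aa},\qquad F=\sum_{a,b}d_ad_bX_{ab},\qquad X_{ab}=2|\tilde A_{ab}|^2-\tilde A_{aa}\tilde A_{bb}.\tag{2.13}
$$

The series in Eq. (2.9) give the following averages over $\theta$: $\langle d_1\rangle=0$, $\langle d_2\rangle=1$, and

$$
\langle d_1^2\rangle=\frac{R^2}{2(1-R^2)},\qquad\langle(d_2-1)^2\rangle=\frac{t^2}{2(R^2-t^2)},\qquad\langle d_1d_2\rangle=-\frac t{2(1-t)} .\tag{2.14}
$$

In particular, $\mu_+-\alpha_j=(\langle\tau\rangle+\sigma)/2$.

For $j=1$ or $3$, the Hermitian part of the generator in Eq. (2.12) is $\eta N$. Equation (2.5) then gives $\sigma\le\langle\sqrt F\rangle\le\langle F\rangle^{1/2}$. With $a=|\tilde A_{11}|$ and $b=|\tilde A_{22}|$,

$$
\langle F\rangle=\sigma_0^2+\frac{a^2R^2}{2(1-R^2)}+\frac{b^2t^2}{2(R^2-t^2)}+\frac{t\,(ab-2|A_{12}|^2)}{1-t}.
$$

We take $R^2=t(at+b)/(a+bt)$, or a limiting value if $ab=0$, and note that $ab-|A_{12}|^2$ is a cofactor of $\tilde A$. The result, for either $j=1$ or $j=3$, is

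$$
\sigma^2\le\sigma_0^2+\frac{2t}{1-t}\,|\tilde U_{3j}|^2\prod_{l\ne j}(\alpha_l-\alpha_j)+\frac{t^2(A_{11}-A_{22})^2}{2(1-t^2)} .\tag{2.15}
$$

In either mass ordering, one choice of $j$ makes the term linear in $t$ proportional to the small solar splitting.

*Lower bound on $\sigma$.* Here we take $j=2$ and $R=\sqrt t$, and use an invariant cone, a device familiar from the theory of Lyapunov exponents [18]. With Pauli matrices $\hat\sigma_i$, write

$$
2N=\tau\eta+\xi^0+\xi^1\hat\sigma_1+\xi^2\hat\sigma_2 .
$$

Then $F=(\xi^0)^2-(\xi^1)^2-(\xi^2)^2$ is the Minkowski square of $\xi$.

Suppose that $\xi$ lies in the forward cone for all $\theta$. Then $2N\ge(\tau+\sqrt F)\eta$, so that

$$
\frac d{d\theta}(h^\dagger\eta h)=2h^\dagger Nh\ge(\tau+\sqrt F)\,h^\dagger\eta h .
$$

Following a vector with $h^\dagger\eta h>0$ through many turns, we conclude that $\sigma\ge\langle\sqrt F\rangle$.

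Now $\xi=\sum_ad_a\xi_a$, where $\xi_a$ belongs to the non-negative matrix $B^\dagger\Pi_aB$. Each $\xi_a$ therefore lies in the closed forward cone, and $\xi_a\cdot\xi_b=X_{ab}$. The mean vector $\xi_2+\xi_3$ has length $\sigma_0$, which we assume to be nonzero. In its rest frame, the time component of $\xi_a$ and the length of its space component are

$$
p_a=\frac{X_{a2}+X_{a3}}{\sigma_0},\qquad q_a=\sqrt{p_a^2-X_{aa}} .\tag{2.16}
$$

Both $|d_1|$ and $|d_2-1|$ are at most $\lambda=\sqrt t/(1-\sqrt t)$. So $\xi$ stays in the forward cone provided that $\lambda(p_1+p_2+q_1+q_2)<\sigma_0$.

Let $\xi_\parallel$ and $\xi_\perp$ be the time and space parts of $\xi$ in this frame. We have $\sqrt F\ge\xi_\parallel-\xi_\perp^2/\xi_\parallel$, with $\langle\xi_\parallel\rangle=\sigma_0$ and $\xi_\parallel\ge\sigma_0-\lambda(p_1+p_2)$. Equation (2.14) and the triangle inequality bound $\langle\xi_\perp^2\rangle$. Under the stated proviso we find

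$$
\sigma\ge\sigma_0-\frac{t\,(q_1+q_2)^2}{2(1-t)\,[\sigma_0-\lambda(p_1+p_2)]} .\tag{2.17}
$$

Each $P_{j1}$ is an affine function of $\cosh\pi\sigma$, so Eqs. (2.15) and (2.17) bound it from both sides. Both inequalities are homogeneous in $A$. They therefore confine $\sigma/\sigma_0$ to an interval which does not depend on the energy or on the scale height.

*First order in $t$.* For $\sigma_0>0$, shift $A$ so that $\mu_+\ne0$. The multiplier $e^{2\pi\mu_+}$ is then simple, and $\mu_+$ is analytic at $t=0$. With $R=\sqrt t$ we have $K=Q+\sqrt t\,(e^{-i\theta}\Pi_2-e^{i\theta}\Pi_1)$ plus higher harmonics of order $t$.

Let $u_\pm$ be the unit eigenvectors of the lower block of $A$. The right and left eigenvectors of $AQ$ belonging to $\mu_+$ are $Au_+$ and $u_+^\dagger$. Second-order perturbation theory for $f=\sum_mf_me^{(\mu_++im)\theta}$ gives the shift

$$
-2t\,{\rm Re}\big[u_+^\dagger\Pi_2(\mu_++i-QAQ)^{-1}QA\Pi_1Au_+\big]
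$$

of $\mu_+$. The intermediate state $u_+$ contributes a purely imaginary term. Hence, at fixed $A$,

$$
\sigma=\sigma_0-4t\,{\rm Re}\frac Z{\sigma_0+i}+O(t^2),\qquad Z=(u_+^\dagger\Pi_2u_-)(u_-^\dagger A\Pi_1Au_+).\tag{2.18}
$$

As a check, take $\epsilon_{\mu\mu}=t$ alone, with real mixing, hierarchical masses and small $\theta_{13}$. Then $\mu_--\alpha_1\simeq r\delta\cos^2\theta_{12}$, and Eq. (2.18) amounts to a shift of $\theta_{12}$ by $-t\sin\theta_{13}\sin\theta_{23}\cos\theta_{23}$. This agrees with Eq. (36) of Ref. [8].

In general, ${\rm Im}\,Z={\rm Im}(A_{13}A_{32}A_{21})/\sigma_0$ is proportional to the Jarlskog invariant of $\tilde U$. The crossing probabilities thus acquire a small term which is odd in the CP phases. It is absent from the factorized formulas.

## III. SUPERNOVA NEUTRINOS

We now take $V=Cx^{-n}$ with $n>1$. A supernova envelope corresponds to $n\simeq3$ [5,7]. Adiabatic evolution carries $e_1$ into $\nu_3$, so the total crossing probability is $1-P_{31}$.

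Let $\chi_1$ be the solution which starts as $e_1$, and $\psi_3$ the solution which ends as $\nu_3$. For real $x$ they are unit vectors, and

$$
1-P_{31}=\|\chi_1\wedge\psi_3\|^2 .\tag{3.1}
$$

Both solutions become small when $x$ moves into the lower half plane. We estimate them at a common complex point and then carry their wedge product back to the real axis.

Consider the sector $-\pi/n\le\arg x\le0$, in which $z=Cx^{1-n}/(n-1)$ has ${\rm Im}\,z\ge0$. Put $\chi_1=e^{iz}u$ and $\psi_3=e^{-ik_3x}v$. Integrating along rays, we have

$$
u(x)=e_1-i\int_0^xe^{i(W-1)(z-z')}Hu(x')\,dx',
$$

$$
v(x)=\nu_3+i\int_x^\infty e^{-i(H-k_3)(x-x')}V(x')Wv(x')\,dx' .
$$

Both exponentials have norm at most one, because $W\le1$ and $H\le k_3$. The iterations therefore converge to solutions which are analytic in the sector. Uniformly in $\arg x$, we have $u\to e_1$ at the origin and $v\to\nu_3$ at infinity.

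On the edge $x=\rho e^{-i\pi/n}$ the potential is real and equal to $-V(\rho)$. There

$$
\frac{du}{d\rho}=-ie^{-i\pi/n}[H+V(\rho)(1-W)]u,\qquad\frac{dv}{d\rho}=ie^{-i\pi/n}[k_3-H+V(\rho)W]v .
$$

Choose any $x_0>0$, and set

$$
\zeta=x_0e^{-i\pi/n},\qquad y_0=x_0\sin\frac\pi n,\qquad\bar V=\frac{V(x_0)}{n-1}.
$$

Then ${\rm Im}\,\zeta=-y_0$ and ${\rm Im}\,z(\zeta)=\bar Vy_0$. Let $\ell[X]$ denote the least eigenvalue of a Hermitian matrix $X$. Applying Eq. (2.5) to $u$ outward from the origin, and to $v$ inward from infinity, we get

$$
\ln\|\chi_1(\zeta)\|\le-(k_1+\bar V)y_0-\sin\frac\pi n\int_0^{x_0}\ell[H-k_1+V(1-W)]\,d\rho,\tag{3.2}
$$

$$
\ln\|\psi_3(\zeta)\|\le-k_3y_0-\sin\frac\pi n\int_{x_0}^\infty\ell[k_3-H+VW]\,d\rho .\tag{3.3}
$$

We return to the real axis along the curve

$$
x=\rho e^{-i\theta},\qquad\rho^n=x_0^n\,\frac{\sin[(n-1)\theta]}{\sin\theta},\qquad0<\theta\le\frac\pi n .
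$$

It joins $\zeta$ to the real point $x_0(n-1)^{1/n}$. With $y=-{\rm Im}\,x$, the curve is chosen so that ${\rm Im}\,z=\bar Vy$ all along it. Moreover, $y$ is monotonic on it, since $dy^n/d\theta=(n-1)x_0^n\sin^{n-2}\theta\,\sin n\theta\ge0$.

As $y$ falls from $y_0$ to zero, the Hermitian part of the generator in Eq. (2.4) is therefore the constant matrix $H+\bar VW$ times $|dy|$. For the wedge product, the growth rate in Eq. (2.5) is the sum of the two largest eigenvalues of this matrix, that is, its trace minus its least eigenvalue. Hence

$$
\tfrac12\ln(1-P_{31})\le\ln\|\chi_1(\zeta)\|+\ln\|\psi_3(\zeta)\|+y_0\big\{k_2+k_3+(1+t)\bar V-\ell[H-k_1+\bar VW]\big\}.\tag{3.4}
$$

Adding the three estimates, we arrive at our main result. For every $x_0>0$,

$$
\boxed{\,1-P_{31}\le e^{-2\Gamma}\,}\tag{3.5}
$$

where

$$
\begin{aligned}
\frac\Gamma{\sin(\pi/n)}={}&\int_0^{x_0}\ell[H-k_1+V(1-W)]\,dx+\int_{x_0}^\infty\ell[k_3-H+VW]\,dx\\
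&+x_0\big\{\ell[H-k_1+\bar VW]-\delta-t\bar V\big\}.
\end{aligned}\tag{3.6}
$$

The inequality holds for all masses, mixings, couplings and energies, and its proof also allows $\delta=0$. It involves only eigenvalues of Hermitian $3\times3$ matrices along the real profile. For $t>0$, the conjugation of section 2 gives a similar bound on $1-P_{13}$. The middle level then follows from $1-P_{22}\le(1-P_{31})+(1-P_{13})$.

*Relation to the Landau formula.* For $t=0$ we let $x_0\to0$. Then $\Gamma$ tends to

$$
\Gamma_0=\sin\frac\pi n\int_0^\infty\ell[k_3-H+V\Pi_1]\,dx .\tag{3.7}
$$

This is exactly Landau's exponent $|{\rm Im}\int\omega\,dx|$, in which the eigenvalue $\omega$ is continued from the middle level to the top level.

To see this, take all $\tilde U_{1j}\ne0$ and note that $1/V=\sum_j|\tilde U_{1j}|^2/(\omega-k_j)$. For ${\rm Im}\,\omega>0$ this gives ${\rm Im}\,V>0$, so $x=(C/V)^{1/n}$ is analytic there. Integrate by parts to obtain $|{\rm Im}\int x\,d\omega|$, and press the contour onto the real $\omega$ axis. The singularity at $k_3$ is integrable.

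On the two levels, $k_2<\omega<\kappa_+$ and $\omega>k_3$, the coordinate $x$ is real. In the gap between them $V<0$, so ${\rm Im}\,x=-|x|\sin(\pi/n)$ and $k_3-\omega=\ell[k_3-H+|V|\Pi_1]$. A second integration by parts gives Eq. (3.7).

The same argument applies when the lowest mass state decouples. Thus the two-flavor expression $\exp(-\pi\gamma F/2)$ of Ref. [5], on which Ref. [7] is based, is an upper bound on the true crossing probability at every energy. With non-standard interactions it is to be evaluated at the rotated angle and rescaled potential.

*Closed forms.* If $t=0$, the matrix in Eq. (3.7) is at least $\Delta(1-\nu_3\nu_3^\dagger)+V\Pi_1$. If instead $\delta=0$ and $t$ is arbitrary, we let $x_0\to\infty$. Only the first integral in Eq. (3.6) survives, and its matrix is at least $\Delta\nu_3\nu_3^\dagger+(1-t)VQ$.

Put $V'=(1-t)V$. On the plane of $e_1$ and $\nu_3$, both comparison matrices have trace $\Delta+V'$ and determinant $\Delta V's^2$. Their remaining eigenvalue is $\Delta$ or $V'$. In both cases, therefore, $\ell\ge s^2\Delta V'/(\Delta+V')$. Using $\int_0^\infty dx/(1+x^n)=(\pi/n)/\sin(\pi/n)$, we find

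$$
1-P_{31}\le\exp(-2\pi r_*\Delta s^2)\qquad(t=0\ \text{or}\ \delta=0).\tag{3.8}
$$

Here $r_*=x_*/n$ is the scale height at the point where $V'(x_*)=\Delta$. For small real couplings, the right side reduces to the approximation used for the higher resonance in Eq. (40) of Ref. [8]. In the limit of one mass scale it is now a bound, valid for complex couplings of any size.

When neither $t$ nor $\delta$ vanishes, we can compare $\Gamma$ with $\Gamma_0$. Suppose a Hermitian matrix has diagonal blocks bounded below by $c$ and $c+D$, with $D>0$, and an off-diagonal block of norm $g$. Then its least eigenvalue is at least $c-g^2/D$.

We apply this to the first and third matrices in Eq. (3.6), with $g^2=|H_{12}|^2+|H_{13}|^2$. Their leading terms combine with $-\delta$ into

$$
H_{11}+\kappa_--k_1-k_2=k_3-\kappa_+\ge\ell[k_3-H+V\Pi_1].
$$

In the second matrix we use $W\ge\Pi_1$. With $d=\kappa_--H_{11}$, and provided the denominators are positive, this gives

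$$
\Gamma\ge\Gamma_0-y_0\left[t\bar V+\frac{g^2}{\bar V-d}+\frac{g^2}{(1-t)V(x_0)+d}\right],\qquad\Gamma_0\ge\frac\pi n\,s^2\Delta\,x_\Delta ,\tag{3.9}
$$

where $V(x_\Delta)=\Delta$.

*Measured parameters.* We use the rounded values $\sin^2\theta_{13}=0.022$ and $\sin^2\theta_{12}=0.31$ [19]. With $k=k_3-k_1$, we take $2Ek=2.5\times10^{-3}\,{\rm eV}^2$ and a solar splitting of $0.03k$. We take an electron fraction of $1/2$ and the density $10^{31}\,{\rm g}/x^3$, which is the low end of the range in Ref. [7].

Consider the interactions of Ref. [7], in which only $\epsilon_{e\mu}$ and $\epsilon_{e\tau}$ are nonzero. We allow arbitrary phases and

$$
|\epsilon|\equiv\big(|\epsilon_{e\mu}|^2+|\epsilon_{e\tau}|^2\big)^{1/2}\le0.03 .
$$

The vector $e_1$ makes an angle $\beta$ with $\nu_e$, where $\tan2\beta=2|\epsilon|$, and $t=\sin^2\beta\le9\times10^{-4}$. We choose $\bar V=5k$ in Eq. (3.9). There are two cases:

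- For neutrinos in the normal ordering and antineutrinos in the inverted ordering, $\Delta=0.97k$ and $0.014\le s^2\le0.032$. Also $g^2\le k^2s^2+\delta^2\le1.07k^2s^2$ and $|d|\le0.07k$. This gives $\Gamma\ge0.78\,s^2\Delta x_\Delta$, with $\Delta x_\Delta\ge1900\,(100\ {\rm MeV}/E)^{2/3}$.
- In the other two channels, $\Delta=0.03k$, $s^2\ge0.27$, $g^2\le0.033k^2$ and $|d|\le k$. This gives $\Gamma\ge0.21\,\Delta x_\Delta$, with $\Delta x_\Delta\ge180\,(100\ {\rm MeV}/E)^{2/3}$.

Let $P_{\rm ad}=|\nu_e^\dagger\nu_3|^2$, in our labeling, be the adiabatic SM survival probability. In all four channels Eq. (2.3) now yields

$$
|P(\nu_e\to\nu_e)-P_{\rm ad}|\le|\epsilon|^2+\exp\!\big[-40\,(100\ {\rm MeV}/E)^{2/3}\big].\tag{3.10}
$$

This behavior is expected from adiabaticity estimates. Equation (3.10) proves it, with all three-flavor and non-adiabatic corrections included. In particular, the large effects found in Ref. [7] at small mixing angles cannot occur on this profile with the measured ones.

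Steep layers, where crossing can be appreciable, may be modeled by the exponential density of section 2. Equation (2.11) and interlacing give $1-P_{31}\le e^{-2\pi(\alpha_3-\mu_+)}$.

As an example, take neutrinos in the normal ordering, with arbitrary couplings in the $\mu\tau$ block such that $e_1=\nu_e$ and $t\le0.1$. Then $k_3-\kappa_+\ge\Delta s^2>0.0213k$, $\sigma_0\ge0.94rk$ and $|\tilde U_{31}|^2\le0.33$. Equation (2.15) gives $(\sigma-\sigma_0)/2\le0.002rk$. These couplings therefore lower the SM exponent by less than ten percent, and $1-P_{31}\le e^{-0.12rk}$ for every scale height and energy.

## IV. CONCLUSION

We have treated the level crossings of supernova neutrinos for a general matrix of non-standard interactions, without factorizing the two resonances. For a power-law envelope, the crossing probability obeys the explicit inequality (3.5), whose exponent is exactly Landau's when the two lower eigenvalues of the interaction matrix coincide. For an exponential layer, the probabilities are given exactly by Eqs. (2.8) and (2.11), and are enclosed by Eqs. (2.15) and (2.17).

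For the power law we have only an upper bound. We have not shown that it is optimal, or always nontrivial, when both $t$ and $\delta$ are large. Our results also assume constant composition and the stated profiles, so they do not describe turbulence or the multiple crossings behind a shock. Collective oscillations and the resonances near the core [9,10] must be treated separately. When they take place before the neutrinos reach the envelope, they change only the initial weights in Eq. (2.3), and the crossing probabilities found here still apply.
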